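# Four-groups with solvable centralizers in ranked groups

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous étudions, sans hypothèse de minimalité, les groupes rangés connexes sur lesquels un groupe de Klein agit avec trois centralisateurs résolubles. Nous obtenons dans ce cadre des analogues des théorèmes de Feit–Thompson, de Glauberman et de Gorenstein–Walter.

**Abstract.** Let a four-group act on a connected group $G$ of finite Morley rank and of odd or degenerate type, and suppose that the connected centralizers of its three involutions are solvable. We prove that $G$ is solvable if it has no involutions, and more generally if the three involutions are isolated. If the four-group lies in $G$ and the Sylow 2-subgroups of $G$ are those of $\mathrm{PGL}_2(\mathbb C)$, then $G$ is $\mathrm{PGL}_2(K)$ modulo its solvable radical. No inductive hypothesis is made. It follows that a simple group of odd type with solvable connected centralizers of involutions either is $\mathrm{PGL}_2(K)$ or has abelian Sylow 2-subgroups. It also follows that the ranked Feit–Thompson conjecture implies the ranked Gorenstein–Walter conjecture.

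## 1. Introduction

The Cherlin–Zilber conjecture predicts that an infinite simple ranked group (a group of finite Morley rank) is algebraic over an algebraically closed field. It is known for groups containing an infinite elementary abelian 2-subgroup [ABC]. The other groups are called $U_2^\perp$, and are of *odd type* if they have involutions. For them, three basic theorems of the finite classification still have no counterpart: the Feit–Thompson theorem, Glauberman's $Z^*$-theorem, and the Gorenstein–Walter theorem [GW]. Our general references are [BN] and [ABC].

The group $\mathrm{PGL}_2(\mathbb C)$ suggests a geometric approach. Its involutions form a generic projective plane, in which the four-groups are the self-polar triangles. Deloro and Wiscons [DW], and then Zamour [Za], asked how far this geometry determines the group when the connected centralizer of an involution is disjoint from its conjugates. We assume only that three centralizers are solvable, and we allow the four-group to act by outer automorphisms.

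An involution is *isolated* if it commutes with none of its other conjugates. A Sylow 2-subgroup is *dihedral* if it is isomorphic to that of $\mathrm{PGL}_2(\mathbb C)$, namely $\mathbb Z_{2^\infty}\rtimes\mathbb Z/2\mathbb Z$ with action by inversion.

**Definition 1.1.** Let $\Gamma=GV$ be a $U_2^\perp$ ranked group, where $G=\Gamma^\circ$ and $V$ is a four-group. The pair $(G,V)$ is *admissible* if either

- **(I)** the three involutions of $V$ are isolated in $\Gamma$, or
- **(D)** the Sylow 2-subgroups of $\Gamma$ are dihedral.

It is *projective* if (D) holds and $V\le G$.

We write $R(G)$ for the solvable radical. Our main result is the following.

**Theorem 1.2.** *Let $(G,V)$ be admissible, with $C_G^\circ(v)$ solvable for each involution $v\in V$.*

1. *If the pair is not projective, then $G$ is solvable.*
2. *If it is projective, then $R(G)$ has no involutions and $G/R(G)$ is definably isomorphic to $\mathrm{PGL}_2(K)$, for an algebraically closed field $K$ of characteristic different from 2.*

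For finite groups, case (I) would be deduced from the $Z^*$-theorem and the odd order theorem. Here it gives a theorem of Feit–Thompson type.

**Theorem 1.3.** *A connected ranked group without involutions is solvable if it admits a definable action of*

1. *a four-group whose involutions have solvable centralizers, or*
2. *a finite elementary abelian 2-group with finite centralizer.*

We also obtain two classification theorems.

**Theorem 1.4.** *Let $G$ be an infinite simple ranked group of odd type in which $C_G^\circ(i)$ is solvable for every involution $i$. Then either $G\simeq\mathrm{PGL}_2(K)$, or the Sylow 2-subgroups of $G$ are 2-tori. If these 2-tori have Prüfer rank 2, all involutions are conjugate.*

**Theorem 1.5.** *Let $G$ be a connected ranked group with dihedral Sylow 2-subgroups, and let $i$ be an involution. If every infinite simple definable section of $C_G^\circ(i)$ has an involution, then $G/R(G)\simeq\mathrm{PGL}_2(K)$.*

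The closest earlier work is that of Cherlin and Jaligot [CJ] and of Deloro and Jaligot [DJ2]. They assume minimal simplicity or the $N_\circ^\circ$ property, and arrive at $\mathrm{PGL}_2$ or one of the "CiBo" configurations. Zamour [Za], followed by Altınel, Corredor and Deloro [ACD], replaces minimality by the quasi-Frobenius hypothesis and identifies $\mathrm{PGL}_2$ when the centralizer is not a Borel subgroup. Theorem 1.2 needs none of these hypotheses, nor a $K^*$ hypothesis. Its special cases include the elimination of $\mathrm{CiBo}_2$ and the $A_1$-conjecture of [DW]. It does not eliminate $\mathrm{CiBo}_1$ or $\mathrm{CiBo}_3$, and the splitting conjecture for Frobenius groups remains open.

After some preliminaries (§2), we study generic pairs of involutions (§3). The rank formula obtained there is modelled on Thompson's order formula; compare [BBC, §9] and [ACD, Theorem 3]. We then prove a generic form of Bachmann's theorem (§4). Its points and planes are those of the classical group space [Ba]. Related geometries appear in Frécon's work on bad groups [Fr] and in that of Borovik and Yalçınkaya on black box groups [BY]. The local analysis (§5) adapts Bender's method, using the unipotence theory of Burdges and Frécon. The theorems are deduced in §6.

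## 2. General preliminaries

We work in a saturated structure of finite Morley rank. Genericity and independence are taken over a small model containing the data. Subgroups are definable, except for 2-tori and Sylow 2-subgroups. We write $d(g)$ for the definable hull of $g$ and $F(M)$ for the Fitting subgroup of $M$. Zilber's indecomposability theorem is used freely.

### 2.1. Sylow theory

**Fact 2.1.** *Let $\Gamma$ be a $U_2^\perp$ ranked group.*

1. [BN, §10], [PW] *Its Sylow 2-subgroups are conjugate, are finite extensions of 2-tori, and map onto the Sylow 2-subgroups of definable quotients. There are finitely many classes of involutions.*
2. [BC, Theorem 3], [AB, Theorem 1], [BN, §9] *If $\Gamma$ is connected, every 2-element lies in a 2-torus and centralizers of 2-tori are connected. If it is also solvable, its Sylow 2-subgroups are 2-tori.*
3. [BN] *An involution acting on a connected group with finitely many fixed points inverts it.*

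If $x,y$ are involutions, every element of $x\,d(xy)$ is conjugate under $d(xy)$ to $x$ or to $y$. Hence $x$ is isolated if and only if no $d(xx^g)$ contains an involution. In particular, isolation passes to quotients. If $d(xy)$ has no involution, then $y=x^\tau$, where $\tau$ is the unique square root of $xy$ in $d(xy)$.

**Lemma 2.2.** *In a $U_2^\perp$ ranked group, let an involution $v$ normalize a connected subgroup $M$.*

1. *If $C_M(v)$ is not connected, then $d(vv^g)$ contains an involution for generic $g\in M$.*
2. *If $N\trianglelefteq M$ is $v$-invariant, then $C_M^\circ(v)$ covers $C_{M/N}^\circ(v)$. The same holds for a four-group in place of $v$.*
3. *A subgroup containing a generic subset of $v^M$ contains $[M,v]$.*
4. *If $v$ centralizes or inverts a section normalized by $M$, then $[M,v]$ centralizes that section.*

*Proof.* (1) This is the argument of [BBC]. Otherwise $\zeta(g)=g\sqrt{vv^g}^{\,-1}$ is a generically defined map to $C_M(v)$, with $\zeta(cg)=c\zeta(g)$ for $c\in C_M(v)$. The preimages of the cosets of $C_M^\circ(v)$ are then disjoint generic sets.

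(2) The connected component of the preimage of $C^\circ_{M/N}(v)$ stabilizes each of the finitely many $N$-classes of involutions in $Nv$. Apply a Frattini argument. For a four-group, do this twice.

(3) There is a least such subgroup. It is $M$-invariant, so it contains $v^M$.

(4) The automorphism induced by $v$ commutes with all others. ∎

### 2.2. Unipotence and solvable groups

A *parameter* $\pi$ is an odd prime $p$ or a pair $(0,r)$ with $r\ge1$. A *$\pi$-group* is, accordingly, a $p$-unipotent group or a nilpotent $U_{0,r}$-group in the sense of Burdges. The $\pi$-subgroups of $M$ generate $U_\pi(M)$.

We order parameters by $(0,r)<(0,s)<p$ for $r<s$, distinct primes being incomparable. We say that $\pi$ *occurs in* $M$ if $U_\pi(M)\ne1$, and that it *dominates* $M$ if no larger parameter occurs in $M$.

**Fact 2.3** ([DJ1, §2], [Bu], [Ch]). *Let $M$ be connected, solvable and $U_2^\perp$.*

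1. *$U_\pi$ commutes with surjective definable homomorphisms of solvable groups.*
2. *If $\pi$ dominates $M$, then $U_\pi(M)$ is a $\pi$-group. If no parameter occurs in $M$, then $M$ is a good torus. In that case $M$ is abelian and its uniformly definable families of subgroups are finite.*
3. *(Normalizer condition.) If $D<P$ are $\pi$-groups, then $D<U_\pi(N_P(D))$.*
4. *If a set $Y$ normalizes a $\pi$-group $P$, then $[P,Y]$ is a $\pi$-group. If $Y$ is itself a $\pi$-group, so is $PY$. In a nilpotent group, $U_\pi$ and $U_\rho$ commute for $\pi\ne\rho$.*
5. *The maximal $\pi$-subgroups of $M$ are conjugate and map onto those of definable quotients. The maximal decent tori of $M$ are conjugate.*

**Fact 2.4** ([BN, §9], [Wa]). *Let $M$ be connected and solvable. Then $M'$ is nilpotent. If $M$ acts non-trivially on an $M$-minimal abelian group $W$, there is a definable field $K$ with $W\simeq K^+$ and $M/C_M(W)\hookrightarrow K^\times$.*

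*If $\pi$ occurs in $K^\times$, then $K$ has characteristic 0 and $\pi<\rho=(0,\operatorname{rk}K)$. In that case $K^+$ is a $\rho$-group with no proper non-trivial definable subgroup. An infinite ranked field has no definable automorphism of order 2.*

### 2.3. The group $\mathrm{PGL}_2$

**Fact 2.5** ([Po2], [AC], [BN, §8]). *Let $L=\mathrm{PGL}_2(K)$ be ranked and infinite. Its proper connected definable subgroups are solvable. Its perfect ranked central extensions are algebraic. Connected definable groups of automorphisms of $L$ are inner.*

In characteristic 0, a proper connected subgroup of $L$ therefore lies in a torus, or has the form $US_0$ with $U\simeq K^+$ and $S_0$ in a torus normalizing $U$.

## 3. The geometry of involutions

*Throughout this section, $(G,V)$ is admissible.*

**Notation.** Write $V=\{1,v_1,v_2,v_3\}$, and let $\{a,b,c\}=\{1,2,3\}$. A *$V$-subgroup* is a connected $V$-invariant subgroup $M\le G$. We put
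$$M_a=C_M^\circ(v_a),\qquad M_0=C_M^\circ(V),\qquad A_a(M)=[M_a,V],\qquad \ell_a(M)=\operatorname{rk}M_a-\operatorname{rk}M_0 .$$
For $M=G$ we write $A_a$ and $\ell_a$. Let $X_a=v_a^G$. For $z\in X_c$, let $z^\perp$ be the set of elements of $(X_a\cup X_b)\setminus\{z\}$ commuting with $z$.

By Lemma 2.2(2), $M_a=M_0A_a(M)$ and $A_a(M)=[A_a(M),V]$. Thus $(A_a\cap G_0)^\circ\le A_a'$. Moreover $A_a$ is abelian if and only if $v_b$ inverts it, if and only if $A_a\cap G_0$ is finite.

### 3.1. Generic pairs

**Lemma 3.1.** *For every $V$-subgroup $M$, the pair $(M,V)$ is admissible. In case (D), the following hold.*

1. *All four-groups are conjugate, and $G_a$ contains no involution other than $v_a$.*
2. *If $v_c\in G$, then $v_c^\perp$ is a single $G_c$-class.*
3. *If the pair is projective, all involutions are conjugate and $N_G(V)$ induces $\mathrm{Sym}(3)$ on $V$. Otherwise $|V\cap G|=2$, and there are two classes of involutions, those inside $G$ and those outside.*

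*Proof.* Condition (I) passes to subgroups. In case (D), $MV$ satisfies (I) if $M$ has no involutions, and (D) otherwise.

A dihedral Sylow subgroup $T\rtimes\langle w\rangle$ has one class of four-groups and one class of involutions outside $T$, and $T$ is self-centralizing in it. With Fact 2.1, this gives (1) and (3).

For (2), let $T\le G_c$ be a non-trivial 2-torus inverted by $v_a$. Up to $G_c$-conjugacy, any $y\in v_c^\perp$ inverts $T$. Then $yv_a\in C_G(T)\le G_c$, and we conclude by Sylow conjugacy in $G_cV$. ∎

In case (I), a 2-subgroup contains at most one element of each $X_a$. So in both cases $\langle z,x\rangle$ is conjugate to $V$ whenever $x\in z^\perp$. Hence, for $z\in X_c$, the set $z^\perp$ is a finite union of $C_G^\circ(z)$-classes of rank $\ell_c$.

**Proposition 3.2.** *Let $x\in X_a$ and $y\in X_b$. The following are equivalent:*

1. *$(x,y)$ is generic in $X_a\times X_b$;*
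2. *for some generic $z\in X_c$, the elements $x,y$ are generic in $z^\perp$ and independent over $z$.*

*The element $z$ is then unique and lies in $d(xy)$. We denote it by $x\times y$. Moreover*
$$\operatorname{rk}G=\ell_1+\ell_2+\ell_3+\operatorname{rk}G_0,\qquad \operatorname{rk}X_c=\ell_a+\ell_b .$$

*Proof.* We first show, for arbitrary $x\in X_a$ and $y\in X_b$:

$(*)$ If $d(xy)$ contains an involution, then it contains some $z\in X_c$, and $z$ is the only element of $X_c$ with $x,y\in z^\perp$.

In case (I), some $d(xy)$-conjugate $y'$ of $y$ lies in a 2-subgroup with $x$. Then $(x,y')$ is conjugate to $(v_a,v_b)$, and we take $z=xy'$. Any other candidate commutes with $z$, so equals $z$ by isolation.

In case (D), an involution $z\in d(xy)$ commutes with $x$ and $y$ and differs from both. It lies in $X_c$ by Lemma 3.1(3). A second candidate $z'$ would commute with $z$. As there is no elementary abelian subgroup of order 8, this would give $x=zz'=y$. This proves $(*)$.

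If $X_a\ne X_b$, then $d(xy)$ always contains an involution. If $X_a=X_b$, we are in case (D) with $v_c\in G$. For $M=G$ and for $M=G_c$, we then have $v_c\in C_M(v_a)\setminus M_a$. By Lemmas 2.2(1) and 3.1(2), $d(xy)$ contains an involution under either of the conditions (1) and (2).

Pairs satisfying (2) therefore have rank $\operatorname{rk}X_c+2\ell_c$, and pairs satisfying (1) have at most this rank. So the two conditions agree, and $\operatorname{rk}X_a+\operatorname{rk}X_b=\operatorname{rk}X_c+2\ell_c$. Substituting $\operatorname{rk}X_j=\operatorname{rk}G-\operatorname{rk}G_0-\ell_j$ gives the formulas. ∎

**Corollary 3.3.** *Let $M$ be a $V$-subgroup. Then $M=\langle M_1,M_2,M_3\rangle$ and $[M,v_c]=\langle A_a(M),A_b(M)\rangle$. If $A_c(M)=1$, then $A_a(M)$ and $A_b(M)$ are normal in $M$ and commute.*

*Proof.* The first assertion follows from the rank formula. For $N=\langle A_a(M),A_b(M)\rangle\le[M,v_c]$, the formula gives $\operatorname{rk}v_c^N=\operatorname{rk}v_c^M$. So $[M,v_c]\le N$, by Lemma 2.2(3) applied to $NV$.

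If $A_c(M)=1$, then $A_a(M)=[M,v_b]$ is normal. It is centralized by $v_a$, hence by $[M,v_a]=A_b(M)$. ∎

### 3.2. Two rank computations

*In this subsection, $G$ is infinite and simple, and $V$ acts faithfully.* Thus $G=\langle A_a,A_b\rangle$.

**Proposition 3.4.** *If two of the groups $A_a$ are abelian, then $G_0=1$.*

*Proof.* Say $A_2$ and $A_3$ are abelian. For $j=2,3$, let $\mathfrak p_j$ be the type of the product of a generic pair from $X_1\times X_j$.

Let $(x,y)\in X_1\times X_2$ be generic, and put $g=xy$, $z=x\times y$ and $A=[C_G^\circ(z),x]$. By Proposition 3.2, $y\in xzA$, and $g$ is generic in $zA$ over $z$. So $\operatorname{rk}\mathfrak p_2=\ell_1+\ell_2+\ell_3$.

Take $x'\in X_1$ generic over $x,y$, and put $y'=x'\times z$. Then $y'$ is generic in $xzA$ over $x,y$. Hence $x''=gy'\in xA$ and $y'$ are independent generic elements of $z^\perp$, so $(x'',y')$ is generic in $X_1\times X_2$.

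Next, $z'=y'x'\in X_3$ is generic in $y'^\perp$ over $g,y'$. So $z'$ is generic in $X_3$ over $x''$, and $gx'=x''z'$ realizes $\mathfrak p_3$.

By symmetry, a generic element of $X_1$ also translates $\mathfrak p_3$ to $\mathfrak p_2$. The right stabilizer of $\mathfrak p_2$ in $G$ therefore contains the product of two independent generic elements of $X_1$. It is normal, so it is $G$. Thus $\operatorname{rk}G\le\ell_1+\ell_2+\ell_3$. ∎

**Proposition 3.5.** *If the pair is not projective, there are $a\ne b$ such that $A_a(C_G^\circ(\beta))\ne1$ for generic $\beta\in v_a^{G_b}v_a$.*

*Proof.* Each $v_j$ centralizes or inverts $\beta$, so $C_G^\circ(\beta)$ is a $V$-subgroup. Suppose that the assertion fails for all $a\ne b$.

Put $x=\beta v_a$. The involution $v_b$ lies in $C_\Gamma(v_a,x)$ and centralizes its connected component. Only finitely many involutions of that group do so. Hence, for generic $g\in G_a$, the element $v_b^g$ is algebraic over $x^g$. This gives
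$$\ell_a+\ell_b\le\operatorname{rk}(x^g)\le\operatorname{rk}X_a=\ell_b+\ell_c .$$
So $\ell_1=\ell_2=\ell_3$, and $x^g$ is generic in $X_a$.

Choose $a$ with $X_b\ne X_c$. A generic $x\in X_a$ commutes with some $y\in v_b^{G_a}$ and with some $z\in v_c^{G_a}$. By $(*)$, $v_a\in d(yz)$, so $x$ commutes with $v_a$. By Lemma 2.2(3), $v_a$ centralizes $[G,v_a]=G$, a contradiction. ∎

## 4. A generic Bachmann theorem

**Proposition 4.1.** *Let $(G,V)$ be projective, with $G$ simple and $G_0=1$. Then $G$ is definably isomorphic to $\mathrm{PGL}_2(K)$, for an algebraically closed field $K$ of characteristic different from 2.*

*We keep these hypotheses until the end of the section.* Let $X$ be the set of involutions, and put $\ell=\ell_1$. Then $\operatorname{rk}X=2\ell$ and $\operatorname{rk}G=3\ell$. Each $A_x=C_G^\circ(x)$ is abelian of rank $\ell$, and $x^\perp$ is a coset of $A_x$ whose elements invert $A_x$.

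The product of a generic pair from $X$ has rank $3\ell$, so it is generic in $G$. Hence, for generic $u\in G$, the group $d(u)$ has a unique involution $[u]$. This involution is generic in $X$, the element $u$ is generic in $A_{[u]}$, and the involutions inverting $u$ form $[u]^\perp$.

### 4.1. The group space

Call the elements of $G$ *points*, and call $cX$ the *plane with label $c$*. The incidence relation $c^{-1}g\in X$ is symmetric in $c$ and $g$.

If $g^{-1}h$ is generic, the planes through $g$ and $h$ are those with label in $g[g^{-1}h]^\perp$. They all contain the *line* $\overline{gh}=gA_{[g^{-1}h]}$. If $g^{-1}h$ and $g^{-1}h'$ are independent and generic, then $g,h,h'$ lie on exactly one plane, by $(*)$. Dually, three planes with independent generic labels have exactly one common point.

Let $u,v\in G$ be independent and generic. We add them by the parallelogram rule, with origin $1$ and plane at infinity $X$. Put
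$$z=[u]\times[v],\qquad p=zu,\qquad q=zv,\qquad p'=z[u],\qquad q'=z[v],$$
$$e=p\times q',\qquad f=q\times p',\qquad s=e\times f,\qquad u\oplus v=zs .$$

**Lemma 4.2.** *The triples $(z,p,q)$, $(z,e,f)$ and $(z,p,s)$ are generic in $X^3$ and interdefinable. The triple $([u],[v],u\oplus v)$ determines $(u,v)$.*

*Proof.* The first triple has rank $6\ell$, so it is generic and $e,f$ are defined. We now use Proposition 3.2 repeatedly.

The elements $z,e$ are independent and generic in $q'^\perp$, so $q'=z\times e$. Hence $e$ has rank $\ell$ over $(z,p)$, as $q'$ does. Thus $e$ and $[u]$ are independent and generic in $p^\perp$, and $p=e\times[u]$. Likewise $p'=z\times f$ and $q=f\times[v]$. So $(z,e,f)$ determines $(z,p,q)$. It is therefore generic, and $s$ is defined.

Next, $p'=z\times f$ and $s=e\times f$ are independent over $f$, so $f=p'\times s$. Likewise $e=q'\times s$, which proves the last assertion.

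Finally $f$ has rank $\ell$ over $(z,p,e)$, hence so does $s$. Thus $e=p\times s$, and $(z,p,s)$ determines $(z,e,f)$. ∎

So $\oplus$ is commutative, $u\oplus v$ is generic over $u$, and $(u,u\oplus v)$ determines $v$. By construction,
$$u\oplus v\in\overline{u[v]}\cap\overline{v[u]},\qquad [u\oplus v]\in z^\perp=\overline{[u][v]}. \tag{1}$$

**Lemma 4.3.** *The operation $\oplus$ is generically associative.*

*Proof.* Let $u,v,w$ be independent and generic. Let $c_u$ be the label of the plane through $u,[v],[w]$, and define $c_v,c_w$ similarly. By (1), both $(u\oplus v)\oplus w$ and $u\oplus(v\oplus w)$ lie on all three planes. It suffices to show that the labels are independent and generic.

Put $x=[v]\times[w]$. Then $c_u$ is the unique element of $A_x$ incident with $u$. It depends $A_x$-equivariantly on $u$, so it is generic in $A_x$ and $[c_u]=x$. Thus $(u,c_u)$ has rank $5\ell$, and is generic in the incidence relation, which has degree 1.

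Since $(u,[c_u])$ determines $c_u$, symmetry shows that $(c_u,[u])$ determines $u$. The involutions $[c_u],[c_v],[c_w]$ determine $[u],[v],[w]$; for instance $[u]=[c_v]\times[c_w]$. Hence the three labels determine $(u,v,w)$ and have rank $9\ell$. ∎

By the Hrushovski–Weil theorem [Po1, Chapter 5], there are a connected definable abelian group $E$ and a definable bijection $\iota$ from the generic type of $G$ to that of $E$ which takes $\oplus$ to $+$. Conjugation preserves $\oplus$, so it induces a definable action of $G$ on $E$. We have $\iota(u)^g=\iota(u^g)$ whenever $u$ and $u^g$ are generic, as one sees by composing $g$ with a further generic element.

### 4.2. Linearization

**Lemma 4.4.** *The group $C_E(V)$ is finite.*

*Proof.* Let $x\in X$ and $u\in G$ be independent and generic, and let $v$ be generic in $A_x$. By (1), $\iota(v)$ stabilizes the image of the generic type of $\overline{ux}$, which has rank $\ell$. So $\iota(v)$ is generic in a connected subgroup $E(x)$ of rank $\ell$. This subgroup is centralized by $A_x$.

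Similarly, by Lemma 4.2, the image of the generic type of $zX$ is the generic type of a connected subgroup $E^\perp(z)$ of rank $2\ell$. Both families extend to all involutions by conjugation, and $E(x)\le E^\perp(z)$ for $x\in z^\perp$.

By the last assertion of Lemma 4.2, $E(x)+E(y)$ has rank $2\ell$ for generic $(x,y)$. So $\bigcap_xE(x)$ is finite, and any subgroup of some $E(x)$ centralized by $G$ is finite.

This applies to $E(v_a)\cap E(v_b)$, which is centralized by $\langle A_a,A_b\rangle=G$. So $E^\perp(v_c)=E(v_a)+E(v_b)$. The sum of the three $E(v_a)$ is therefore invariant under each $A_c$, hence under $G$. It is thus all of $E$, and it is almost direct.

Put $F_a=C^\circ_{E(v_a)}(V)$. Then $F_a+F_b=C^\circ_{E^\perp(v_c)}(v_c)$ is $A_c$-invariant. So $C_E^\circ(V)=F_1+F_2+F_3$ is $G$-invariant. As $G$ is simple, it centralizes this subgroup, and each $F_a$ is trivial. ∎

*Proof of Proposition 4.1.* By Lemma 4.4, $E$ has finitely many involutions. Replace $E$ by a $G$-minimal submodule, taken modulo its finite group of $G$-fixed points. Now $E$ has no proper non-zero definable submodule and is uniquely 2-divisible. We have $E=E_1\oplus E_2\oplus E_3$, where the groups $E_a=C_E(v_a)$ have equal rank, at most $\ell$.

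For $x\in X$, put $E_x=C_E(x)$. This group is inverted by $x^\perp$ and centralized by $A_x$. For $x\in z^\perp$ we have $[E,z]=E_x\oplus E_{xz}$.

Let $x$ be generic in $v_c^\perp$. Then $E_x\cap E_a$ is both centralized and inverted by $v_c\in d(xv_a)$, so it is trivial. The same holds for $E_x\cap E_b$. Thus $E_x$ is the graph of an isomorphism $E_a\to E_b$. Let $\Phi_{ab}$ be the type of this isomorphism. If $t\in A_c$ has order 4, then $E_{xv_c}=E_x^t$. So $E_x$ determines $x$, and $\Phi_{ab}$ has rank $\ell$.

It follows that $N_G(E_1)$ meets $A_2$ and $A_3$ in finite groups. By the rank formula it has rank $\ell$. Now let $x$ be generic in $X$. For each $c$ we have $E_x\le[E,v_c\times x]$, and therefore
$$E_x=\{e+f(e)+g(e):e\in E_1\},\qquad f\models\Phi_{12},\quad g\models\Phi_{13},\quad gf^{-1}\models\Phi_{23}.$$
Any two of these three maps determine $E_x$, whose orbit has rank $2\ell$. So they are pairwise independent. Consequently, if $f,f'\models\Phi_{12}$ and $h\models\Phi_{23}$ are independent, then
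$$\lambda=f^{-1}f'=(hf)^{-1}(hf'),\qquad\text{with } hf,\ hf'\models\Phi_{13}. \tag{2}$$

For $\alpha\in A_3$, consider the endomorphisms $\alpha\pm\alpha^{-1}$ of $E_1\oplus E_2$. The sum preserves the two summands and the difference exchanges them. For generic $\alpha$ both are invertible, and $E_1^\alpha$ is the graph of $(\alpha-\alpha^{-1})(\alpha+\alpha^{-1})^{-1}$. Since $A_3$ is abelian, all the quotients $f_1^{-1}f_2$ of realizations of $\Phi_{12}$ commute. The same holds for $\Phi_{13}$.

By (2), we may therefore extend $\lambda$ to $E$, acting as $f_1\lambda f_1^{-1}$ on $E_2$ and as $g_1\lambda g_1^{-1}$ on $E_3$. The result does not depend on $f_1\models\Phi_{12}$ or $g_1\models\Phi_{13}$. For $c=2,3$ and generic $x\in v_c^\perp$, this extension preserves $E_x$, $E_{xv_c}$ and $E_c$, so it commutes with $x$. It thus commutes with $\langle A_2,A_3\rangle=G$.

Let $K$ be the division ring of definable endomorphisms of $E$ commuting with $G$. It contains a definable family of rank at least $\ell$, and it embeds in $E$ by evaluation at a non-zero vector. By indecomposability, it contains a non-zero connected definable additive subgroup. One of maximal rank is a left ideal, hence all of $K$. So $K$ is definable, and is an algebraically closed field. Its characteristic is not 2.

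As $\operatorname{rk}K\ge\ell\ge\operatorname{rk}E_a$, we have $\operatorname{rk}K=\ell$ and $G\le\mathrm{SL}_3(K)$. The group $A_c$ fixes $E_c$ and commutes with $t$, which is not scalar on $E_a\oplus E_b$. So $A_c$ lies in a one-dimensional torus, and equals it by rank. Hence $G=\langle A_2,A_3\rangle$ is a simple algebraic group of dimension 3. ∎

## 5. Local analysis

### 5.1. General results

**Lemma 5.1.** *Let $V$ act on a $\pi$-group $P$. Then $P=[P,V]\,U_\pi(P_0)$, and $P$ is generated by the three groups $U_\pi(P_a)$. If $U_\pi(P_a)=1$, then $v_a$ inverts $P$.*

*Proof.* By Lemma 2.2(2) and Fact 2.3(1), a section which is a $\pi$-group centralized by $v_a$ is covered by a $\pi$-subgroup of $P_a$. The same holds for $V$ and $P_0$. This gives the first assertion.

The group $P/P'$ is 2-divisible, so it is the sum of the images of the maps $1+v_a$. This gives the second.

If $U_\pi(P_a)=1$, then $v_a$ inverts $P/P'$. It therefore centralizes the $\pi$-group $P'/[P',P]$, which must be trivial. So $P'=1$. ∎

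In particular, if $M$ is a solvable $V$-subgroup and $\pi$ dominates $M_1,M_2,M_3$, then $\pi$ dominates $M$.

**Lemma 5.2.** *Let $M$ be a solvable $V$-subgroup, and let $\pi$ dominate $M_a$ and $M_b$. Then $\Theta(M)=U_\pi(F(M))\,U_\pi(M_0)$ is the largest $V$-invariant $\pi$-subgroup of $M$. It is normalized by $M_a$ and $M_b$.*

*Proof.* By Fact 2.3, $\Theta(M)$ is a $\pi$-group. Let $P\le M$ be a $V$-invariant $\pi$-group. By Lemma 5.1, we need only show that $[P,V]\le F(M)$. It suffices that $[P,V]$ centralize each factor $W$ of a maximal series of normal $V$-subgroups of $M$.

If it does not, Fact 2.4 shows that $W$ is a $\rho$-group with $\rho>\pi$. Then $v_a$ and $v_b$ invert $W$, and $v_c$ centralizes it. So $[M,V]$ centralizes $W$, a contradiction.

Finally $\Theta(M)=U_\pi(F(M))\,U_\pi(M_a)$, and likewise for $b$. ∎

*Until the end of the section, $(G,V)$ is a counterexample to Theorem 1.2 of minimal rank.*

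If $R(G)$ contains some $v_a$, then $G=R(G)G_a$ is solvable and the pair is not projective. So $R(G)\cap V=1$, and in case (D) the radical has no involutions. Passing to the quotient, we may assume that $R(G)=1$.

**Lemma 5.3.** *The group $G$ is simple, and $V$ acts faithfully.*

*Proof.* Let $N\le G$ be a minimal non-trivial definable normal subgroup of $\Gamma$. It is connected and not solvable. If $N<G$, then $V\le N\simeq\mathrm{PGL}_2(K)$ by minimality. So $G=N\times C_G(N)$ with $C_G(N)\le G_0$ solvable, which is impossible.

Hence $N=G$ is a direct product of simple groups permuted transitively by $V$. If some $v_a$ moved a factor, $G_a$ would contain a diagonal copy of it. So $G$ is simple. The action is faithful since $G_a\ne G$. ∎

Thus §3.2 applies, and no proper subgroup contains two of the groups $A_a$. If the pair is not projective, every proper $V$-subgroup is solvable. If it is projective, a new possibility arises.

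**Lemma 5.4.** *Suppose the pair is projective and $\pi$ dominates $G_1$. Let $M<G$ be a $V$-subgroup, and put $R=R(M)^\circ$. Then one of the following holds:*

1. *$\Theta(M):=U_\pi(R)$ is the largest $V$-invariant $\pi$-subgroup of $M$;*
2. *$M=R\times L$, where $R\le G_0$, $V\le L\simeq\mathrm{PGL}_2(K)$, and $\pi$ occurs in $K^\times$.*

*Proof.* The parameter $\pi$ dominates $R$. We may assume that $M$ is not solvable. Then $V\le M$, $M/R(M)\simeq\mathrm{PGL}_2(K)$, and $R(M)$ has no involutions. If $\pi$ does not occur in $K^\times$, Lemma 5.1 gives (1).

Otherwise $\rho=(0,\operatorname{rk}K)>\pi$. Let $B\le M$ be a $\rho$-group. Then $\rho$ dominates $RB$, so $[R,U_\rho(RB)]$ is a $\rho$-subgroup of $R$, hence trivial. Such groups $B$ cover the unipotent subgroups of $M/R(M)$, so $C_M(R)$ covers $M/R(M)$.

The last derived subgroup $L$ of $C_M^\circ(R)$ is a perfect central extension of $\mathrm{PGL}_2(K)$ whose centre has no involution. By Fact 2.5, $L\simeq\mathrm{PGL}_2(K)$, and (2) follows. ∎

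In case (2) we call $M$ *exceptional*. By Fact 2.5, every proper $V$-subgroup containing $L$ is then exceptional with the same $L$.

Now let $\pi$ dominate $G_a$ and $G_b$, the pair being projective or not. Let $\mathcal P$ be the set of $V$-invariant $\pi$-subgroups of $G$, and put $Q(a)=U_\pi(G_a)$. Call $D\in\mathcal P$ *regular* if $D\ne1$ and no member of $\mathcal P$ containing $D$ has an exceptional connected normalizer. Any $D\not\le G_0$ is regular. In the non-projective case, any $D\ne1$ is regular.

**Lemma 5.5.** *A regular $D$ lies in a unique maximal member $\widehat D$ of $\mathcal P$. If $Q(a)$ is regular, then $U_\pi(\widehat{Q(a)}\cap G_b)$ is not.*

*Proof.* Suppose $P\ne P^*$ are maximal members with $D=U_\pi(P\cap P^*)$ regular and as large as possible. Let $P^{**}$ be a maximal member containing $\Theta(N_G^\circ(D))$. The normalizer condition and the choice of $D$ give $P=P^{**}=P^*$, a contradiction.

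Next, take $D\ge Q(a)$ maximal among the members of $\mathcal P$ normalized by $G_a$. Then $\Theta(N_G^\circ(D))=D$, so $D=\widehat{Q(a)}$ by the normalizer condition. If $U_\pi(D\cap G_b)$ were regular, we would also have $D=\widehat{Q(b)}$. Then $\langle G_a,G_b\rangle=G$ would normalize $D$. ∎

### 5.2. The non-projective case

*In this subsection, the pair is not projective.* We shall contradict Proposition 3.5.

Suppose first that two of the groups $G_a$ are good tori. By Proposition 3.4, $G_0=1$, so each $G_a=A_a$ is abelian. Let $\beta$ be generic in $A_b$, and put $B=C^\circ_{A_a}(\beta)$. One of $A_a,A_b$ is a good torus, so $C_{A_b}(B)$ belongs to a fixed finite family of subgroups. It contains $\beta$, so it is $A_b$. Thus $B$ is central in $G$, hence trivial, contradicting Proposition 3.5.

We may therefore number the involutions and choose parameters so that:

- $\pi_3$ occurs in $G_3$ and dominates $G_1,G_2,G_3$;
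- $\pi_2$ occurs in $G_2$ and dominates $G_1,G_2$.

For $a=2,3$, put $Q(a)=U_{\pi_a}(G_a)$ and $M(a)=N_G^\circ(Q(a))$.

**Lemma 5.6.** *Let $a\in\{2,3\}$. Then $v_1$ inverts $Q(a)$, and $Q(a)=U_{\pi_a}(F(M))$ for every proper $V$-subgroup $M\ge Q(a)$. If $1\ne Y\le[M(a),V]$ is $V$-invariant, then*
$$Q(a)\le N_G(Y)\le N_G(Q(a)).$$

*Proof.* The last assertion follows from the others, because $[M(a),V]$ centralizes $Q(a)$ by Lemma 2.2(4).

By Lemmas 5.5 and 5.1, $v_1$ inverts $\widehat{Q(a)}$ and $U_{\pi_a}(G_0)=1$. By Lemma 5.2, it remains to prove that $\widehat{Q(a)}=Q(a)$. For $a=3$, the involution $v_2$ also inverts $\widehat{Q(3)}$, which therefore lies in $G_3$.

For $a=2$, the group $Y=U_{\pi_2}(\widehat{Q(2)}\cap G_3)$ lies in $A_3$ and commutes with $Q(2)$. If $Y\ne1$, the case $a=3$ gives first $Q(2)\le[M(3),V]$ and then $G_2\le M(3)$, which is impossible. So $Y=1$. Then $v_3$ inverts $\widehat{Q(2)}$, which therefore lies in $G_2$. ∎

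**Lemma 5.7.** *Let $\{a,b\}=\{2,3\}$, and let $M$ be a proper $V$-subgroup with $A_a(M)\ne1$. Then $A_b(M)=1$ and $M\le M(a)$.*

*Proof.* We first show that $A_b(M(a))=1$. Otherwise Lemma 5.6, with $Y=A_b(M(a))$, gives $Q(b)\le M(a)$. Then $M(a)\le M(b)$, and $M(b)$ contains $G_2$ and $G_3$, a contradiction.

Now suppose that $A_2(M)$ and $A_3(M)$ are both non-trivial. Let $Z$ be the last derived subgroup of $M$ not centralized by $v_1$. We use Corollary 3.3 and Lemma 5.6 throughout.

If $A_3(Z)=1$, then $A_2(Z)$ is non-trivial and normal in $Z$. So $Z\le M(2)$ and $1\ne[Z,v_3]\le[M(2),V]$. As $M_3$ normalizes $[Z,v_3]$, we get $M_3\le M(2)$, against the first paragraph. Hence $A_3(Z)\ne1$, and likewise $A_2(Z)\ne1$.

Put $N=[Z,v_1]$. It centralizes $Z'$, and $N_1\le Z'$. So $Y=A_1(N)$ centralizes $A_2(Z)$ and $A_3(Z)$, and lies in $[M(2),V]\cap[M(3),V]$. If $Y\ne1$, then $Q(3)\le M(2)$. If $Y=1$, then $A_3(Z)$ centralizes $A_2(Z)$, so $A_3(Z)\le M(2)$. Both conclusions contradict the first paragraph.

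Thus $A_b(M)=1$. Then $A_a(M)\trianglelefteq M$, and $M\le M(a)$. ∎

**Lemma 5.8.** *We have $M(2)=G_2$ and $M(3)=G_3$.*

*Proof.* For $a=2,3$, the group $B(a)=A_1(M(a))$ commutes with $A_a$, and we must show that it is trivial. Suppose $B(a)\ne1$.

Any connected central subgroup of $A_1$ inverted by $v_2$ normalizes $B(a)$. So it lies in $M(a)$, and then in $B(a)$. It is centralized by $\langle A_1,A_a\rangle=G$, so it is trivial. In particular $A_1$ is not abelian.

Choose $\pi$ occurring in $G_1$ and dominating it, and put $Q=U_\pi(G_1)$. Then $Y=U_\pi(G_0)\ne1$, since otherwise $Q$ would be inverted by $v_2$ and central in $A_1$.

Let $b\in\{2,3\}$. We claim that $J=A_b(N_G^\circ(Y))$ is trivial. Suppose not. Since $J$ centralizes $Y$, we can choose a maximal $V$-invariant $\pi$-group $D$ with $Y\le D\le Q$ and $[D,J]=1$. By Lemma 5.7, $N_G^\circ(D)\le M(b)$. For $D^*=U_\pi(N_Q(D))$ we have
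$$D^*=[D^*,V]\,Y\le B(b)\,Y,$$
so $J$ centralizes $D^*$. Hence $D=Q$ and $G_1\le M(b)$, a contradiction.

Thus $N^\circ_{G_b}(Y)=G_0$, and $Y$ is a maximal $\pi$-subgroup of $G_b$ by the normalizer condition. Let $P$ be the product of the groups $U_\rho(F(G_b))$ for $\rho>\pi$. It is inverted by $v_1$, by Lemma 5.1.

The derived subgroup of $G_b/P$ is dominated by $\pi$. By Fact 2.4, the $\pi$-subgroups of $G_b/P$ centralize all its connected chief factors, so $U_\pi(G_b/P)$ is nilpotent. By Fact 2.3(5), it is the image of $Y$. A Frattini argument gives $G_b=PG_0$, so $A_b\le P$ is abelian.

This holds for $b=2$ and $b=3$. By Proposition 3.4, $G_0=1$, whereas $Y\ne1$. ∎

Now take $a,b,\beta$ as in Proposition 3.5, so that $J=A_a(C_G^\circ(\beta))\ne1$. If $b\ne1$, Lemmas 5.6 and 5.8 give $C_G^\circ(\beta)\le G_b$, and so $J=1$. If $b=1$, then $\beta\in N_G(J)\le N_G(Q(a))$. As $\beta$ is generic, Lemma 2.2(3) gives $A_1\le M(a)$. Both cases are impossible. **A minimal counterexample is therefore projective.**

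### 5.3. In search of an exceptional subgroup

*From now on, the pair is projective.* By Propositions 3.4 and 4.1, $A_1$ is not abelian. So $H=(A_1\cap G_0)^\circ$ is a non-trivial nilpotent group. Fix $\pi$ occurring in $G_1$ and dominating it, and put $Q(a)=U_\pi(G_a)$. Recall that $G_0$ has no involutions.

**Lemma 5.9.**

1. *If $U_\pi(G_0)\ne1$, its connected normalizer is an exceptional subgroup $G_0\times L$.*
2. *If $N$ is a proper non-exceptional $V$-subgroup and $U_\pi(N_1)\not\le G_0$, then $N\le G_1$.*

*Proof.* (1) By Lemma 5.5, $U_\pi(G_0)$ is not regular. So some $D\in\mathcal P$ containing it has $N_G^\circ(D)=R\times L$. Then $D\le R\le G_0$, whence $D=U_\pi(G_0)$ and $R=G_0$.

(2) By (1), the regular members of $\mathcal P$ are exactly those not contained in $G_0$, and $Q(1)$ is one of them. Lemmas 5.5 and 5.1 show that $Q(1)$ is maximal in $\mathcal P$.

We check that $M=N_G^\circ(Q(1))$ equals $G_1$. For $b\ne1$, the group $Y=A_b(M)$ centralizes $Q(1)$.

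- If $U_\pi(G_0)\ne1$, then $Y\le G_0\times L$ and $Y$ centralizes $U_\pi(L_1)\ne1$. So $Y\le G_0L_1\le G_1$, and $Y=1$.
- If $U_\pi(G_0)=1$, then $v_1$ inverts $Q(b)$, so $Y$ also centralizes $Q(b)$. If $Y\ne1$, its connected normalizer is not exceptional and contains $Q(1)$ and $Q(b)$. This contradicts the maximality of $Q(1)$.

Finally choose a proper non-exceptional $V$-subgroup $N^*\ge N$ with $D=\Theta(N^*)$ maximal. Then $\Theta(N_G^\circ(D))=D$, so $D$ is maximal in $\mathcal P$. It contains $U_\pi(N_1)$, so $D=Q(1)$ by Lemma 5.5. Hence $N\le M=G_1$. ∎

**Lemma 5.10.** *There is an exceptional subgroup of the form $G_0\times L$.*

*Proof.* We may assume that $U_\pi(G_0)=1$. Then $Q(1)$ is central in $A_1$.

Suppose that no non-trivial connected $Y\le H$ has an exceptional connected normalizer. By Lemma 5.9(2), $C^\circ_{G_2}(Y)\le G_0$ for all such $Y$. In particular no such $Y$ centralizes a non-trivial 2-torus of $G_2$. By conjugacy of maximal decent tori, $H$ is not a good torus. So $Y=U_\rho(H)\ne1$ for some $\rho$.

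Let $\Sigma\ge Y$ be a maximal $\rho$-subgroup of $G_0$. The group $[N^\circ_{G_2}(\Sigma),V]$ centralizes $\Sigma$, so it lies in $G_0$ and is trivial. Thus $N^\circ_{G_2}(\Sigma)\le G_0$, and $\Sigma$ is a maximal $\rho$-subgroup of $G_2$. A Frattini argument gives $G_2=G_0G_2'$. The 2-torus of $G_2$ then lies in the nilpotent group $G_2'$, so it is central in $G_2$. It centralizes $Y$, a contradiction.

So some exceptional subgroup $R\times L$ contains $Q(1)$, and $Q(1)\le L$. The three groups $Q(a)$ are permuted by $N_L(V)$, so they lie in $L$. They generate $L$ by Fact 2.5. Hence $G_0$ normalizes $L$, and $N_G^\circ(L)=G_0\times L$. ∎

### 5.4. Elimination of the exceptional subgroup

**Notation.** Put $M=G_0\times L=N_G^\circ(L)$ and $S=L_1$. Write $k=\operatorname{rk}S=\operatorname{rk}K$, $h=\operatorname{rk}G_0$, $\ell=\ell_1$ and $\rho=(0,k)$.

Then $\operatorname{rk}G=3\ell+h$, and $\ell>k$ since $A_1\ne S$. We use two observations.

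**(a)** If $1\ne y\in G_0$, then $L$ is the last derived subgroup of $C_G^\circ(y)$. So $N_G(d(y))\le N_G(L)$.

**(b)** No four-group normalizes a non-trivial unipotent subgroup of a conjugate of $L$. This follows from Lemma 5.1, since $\rho>\pi$.

**Lemma 5.11.** *We have $\ell<3k$. There are a non-trivial connected $Y\le G_0$ and an element $\alpha\in G_1\setminus N_G(L)$ with $Y\le(G_0S)^\alpha$.*

*Proof.* Let $Z$ be a maximal connected normal subgroup of $G_1$ inverted by $v_2$. It is centralized by $A_1\ge H$, so $Z\le S$ by (a). Hence $Z$ is central in $G_1=G_0A_1$.

Let $N/Z$ be a minimal non-trivial connected $V$-invariant normal subgroup of $G_1/Z$. By the choice of $Z$, the group $Y=N_0$ is non-trivial. Put $C=C^\circ_{G_1}(N/Z)$. Then $N\le C$, and $G_1/C$ is abelian. With $B=[G_1/C,V]$, we have
$$\ell=\ell_1(C)+\operatorname{rk}B .$$

For $1\ne y\in Y$, the map $c\mapsto[y,c]$ is a homomorphism $C\to Z$. Its kernel normalizes $L$, by (a). The kernel also contains $S\cap C$, hence a Sylow 2-subgroup of $C$. So the image has no involution and is proper in $S$. This gives $\ell_1(C)<2k$.

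Suppose $B\ne1$, and let $W\le N/Z$ be $G_1$-minimal. Then $N/Z=W+W^{v_2}$. As $v_2$ inverts $B$, the group $C_B(W)$ centralizes $N/Z$ and is finite. By Fact 2.4, $\operatorname{rk}B\le\operatorname{rk}W$. Also $W\ne W^{v_2}$, since otherwise $v_2$ would induce a field automorphism of order 2. So the maps $w\mapsto w\pm w^{v_2}$ have finite kernels. Whether or not $B$ is trivial, we conclude that
$$\operatorname{rk}B\le\operatorname{rk}Y\qquad\text{and}\qquad\operatorname{rk}B\le\operatorname{rk}[N,V].$$

If $N$ normalizes $L$, then $N\le G_0S$, so $\operatorname{rk}B\le k$. Any $\alpha\in G_1\setminus N_G(L)$ will do.

Otherwise take $\alpha\in N\setminus N_G(L)$. By (a), the map $y\mapsto[y,\alpha]$ embeds $Y$ in $Z$. So again $\operatorname{rk}B\le k$, and $Y\le Y^\alpha Z\le(G_0S)^\alpha$. ∎

**Lemma 5.12.** *We have $\ell>2k$.*

*Proof.* Let $l\in L$ be generic over $\alpha$, and put $D=(M^\alpha\cap M^{\alpha l})^\circ\ge Y$. By Proposition 3.2 in $L$, the definable hull of $\langle v_1,v_1^l\rangle$ contains a four-group of $L$. By (a), $Y\cap G_0^\alpha=1$. So $Y$ projects onto an infinite subgroup of the torus $S^\alpha$ of $L^\alpha$, and likewise for $L^{\alpha l}$.

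The group $P=U_\rho(D)$ lies in $L^\alpha\cap L^{\alpha l}$. It is not $L^\alpha$, since $L$ does not normalize $L^\alpha$. If $P\ne1$, it is therefore a unipotent subgroup normalized by $Y$. It is then normalized by $S^\alpha\ni v_1$ and by $S^{\alpha l}\ni v_1^l$, against (b).

So $P=1$, and the projections of $D$ lie in $S^\alpha$ and $S^{\alpha l}$. Thus $D$ centralizes $v_1$ and $v_1^l$, hence a four-group of $L$. This gives $D\le G_0$, and
$$3\ell+h\ \ge\ \operatorname{rk}(M^\alpha M^{\alpha l})\ \ge\ 6k+h .$$

Suppose $\ell=2k$. Then $D=G_0$, and the $G$-orbit of $(L^\alpha,L^{\alpha l})$ has rank $6k$. It is therefore the generic orbit on pairs of conjugates of $L$. All the pairs $(L^{\alpha l_1},L^{\alpha l_2})$, with $(l_1,l_2)$ generic in $L^2$, lie in this orbit and have connected stabilizer $G_0$. So they lie in one $N_G(G_0)$-orbit, which has rank at most $3k$.

On the other hand, $N_L(L^\alpha)$ meets its generic conjugate in a finite group. It thus has rank at most $k$, because two conjugates of a group $US_0\le L$ always share a conjugate of $S_0$. So these pairs have rank at least $4k$, a contradiction. ∎

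**Proposition 5.13.** *There is no minimal counterexample.*

*Proof.* Let $w$ be a generic involution. By Lemma 5.11, $2\ell>3(\ell-k)=\operatorname{rk}G/M$. So $Mw$ contains another involution, and $w$ inverts some $m=yl\ne1$ with $y\in G_0$ and $l\in L$.

*Case 1: $l=1$.* Then $w\in N_G(L)$ by (a). By Lemma 2.2(3), $L$ is normal in $G$, a contradiction.

*Case 2: $l\ne1$ lies in a maximal torus $S_z$ of $L$, with involution $z$.* We show that $w$ commutes with $z$. If $m^2=1$, then $m=z$ and this is clear.

Otherwise $N=C_G^\circ(m)$ contains $S_z$ but not $w$. By Sylow conjugacy in $N\langle w\rangle$, some $N$-conjugate $w'$ of $w$ commutes with $z$. The four-group $V'=\langle z,w'\rangle$ normalizes $N$. The group $N$ is not exceptional for $V'$, since $w'\notin N$.

Put $P=U_\pi(S_z)\ne1$. A Sylow 2-subgroup of $N_L(S_z)$ is one of $N_G(P)$, and it meets $C_G(P)$ in a 2-torus. So $C_G(P)$ contains no four-group, and $V'$ does not centralize $P$. Lemma 5.9(2), applied to $V'$, gives $N\le C_G(z)$. Hence $w$ commutes with $z$.

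The involutions of $L$ form a set of rank $2k$, so $2\ell\le2k+\ell$. This contradicts Lemma 5.12.

*Case 3: $l\ne1$ is unipotent.* Then $U_\rho(d(m))$ is the unipotent subgroup of $L$ containing $l$, and $w$ normalizes it. These subgroups form one $L$-class of rank $k$. Let $U$ be one normalized by $S$. Then $N_G(U)$ contains a set of involutions of rank at least $2\ell-k$.

By (b), all these involutions are conjugate to $v_1$ in $N_G(U)$. Since $v_1$ centralizes $G_0S\le N_G(U)$, we get $\operatorname{rk}N_G(U)\ge2\ell+h$.

The group $N_G(U)\cap N_G(U^{v_2})$ normalizes $L$, so its connected component is $G_0S$. Therefore
$$3\ell+h\ \ge\ 2(2\ell+h)-(h+k).$$
This says that $\ell\le k$, a final contradiction. ∎

## 6. Classification theorems

Proposition 5.13 proves Theorem 1.2. We now deduce the other statements.

*Proof of Theorem 1.3.* If $G$ has no involutions, the involutions of $V$ are isolated in $G\rtimes V$. This gives (1).

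For (2), argue by induction on the order of the acting group $W$. If $|W|\le2$, then $G$ is abelian. Otherwise, for each involution $v\in W$, the action of $W/\langle v\rangle$ shows that $C_G^\circ(v)$ is solvable. Theorem 1.2 then applies to any four-group of $W$. ∎

*Proof of Theorem 1.4.* Let $S$ be a Sylow 2-subgroup and $T=S^\circ$. By Fact 2.1, $C_S(T)=T$.

Suppose $S\ne T$, and take $w\in S\setminus T$ with $w^2\in T$. For an involution $z$, the solvable group $C_G^\circ(z)$ has abelian Sylow 2-subgroups, so it cannot contain both $T$ and $w$. Since centralizers of 2-tori are connected, $w$ centralizes no non-trivial subtorus of $T$. So $w$ inverts $T$, and $S/T$ has a unique involution.

If $z=w^2\ne1$, then $z$ is an involution, and $w\in C_G^\circ(z)$ because $w$ lies in a 2-torus. This is excluded, so $w^2=1$.

Suppose $T$ contains a four-group $W$. Take a Sylow 2-subgroup of $C_G(w)$ containing $W$. Its connected component $T^*$ is a maximal 2-torus of $G$ containing $w$. As $S/T$ has a unique involution, $W\cap T^*$ contains an involution $z$. But then $C_G^\circ(z)$ contains both $T$ and $w$. So $T$ has Prüfer rank 1 and $S$ is dihedral. By Theorem 1.2, $G\simeq\mathrm{PGL}_2(K)$.

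Finally, suppose $S=T$ has Prüfer rank 2. The group $N_G(T)/C_G(T)$ has odd order and controls fusion in $T$. So the three involutions of $T$ are either conjugate or all isolated. Theorem 1.2 excludes the second possibility. ∎

*Proof of Theorem 1.5.* Choose a four-group $V\ni i$. By Theorem 1.2, it is enough to show that $C_G^\circ(i)$ is solvable.

We prove, by induction on rank, that $C$ is solvable whenever $(C,V)$ is a non-projective pair of type (D) and every infinite simple definable section of $C$ has an involution. Connected sections of $C$ without involutions are solvable. So we are done if $R(C)$ contains a non-trivial 2-torus.

Otherwise $CV/R(C)$ again has dihedral Sylow 2-subgroups. Any of its four-groups $\overline V$ forms a non-projective pair of type (D) with the centreless group $\overline C=C/R(C)$. The three groups $\overline C_a$ are proper in $\overline C$. Each has no involutions or satisfies the inductive hypothesis, so each is solvable. By Theorem 1.2, $\overline C$ is solvable, and hence so is $C$. ∎

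**Remark 6.1.** Let $C<G$ be a connected ranked quasi-Frobenius group of odd type and even degree in the sense of [Za], with $C$ definable. By [DW, Proposition 1], its Sylow 2-subgroups are dihedral, and $C=C_G^\circ(i)$ is abelian of index 2 in its normalizer. So Theorem 1.2 applies.

A non-trivial connected abelian normal subgroup would meet a conjugate of $C$, by Corollary 3.3, and would then lie in every conjugate. So $R(G)$ is finite, central and of odd order. It therefore lies in every conjugate of $C$, and is trivial. Thus $G\simeq\mathrm{PGL}_2(K)$, without the hypothesis on Borel subgroups made in [Za].

Two situations escape the method. In $\mathrm{CiBo}_1$, and in Frobenius groups of odd type, there is no four-group. In $\mathrm{CiBo}_3$, the involutions are conjugate and have connected centralizers, so we cannot show that the hull of a generic product of two involutions contains a third. In both situations Proposition 3.2 is unavailable.
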